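\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\phrag}{Phragm\'en\xspace}
\newcommand{\seqP}{seq-Phragm\'en\xspace}

\title{\phrag's Sequential Method and Justified Representation:\\
A Proof by One Extra Round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\phrag's sequential method builds a committee from approval ballots by greedily
keeping the largest voter load small. Brill, Freeman, Janson, and Lackner proved
that it satisfies \emph{proportional justified representation}, even for the
Droop quota. We give a simpler proof, which works directly from the definition
of the method and needs no lemmas. An underrepresented group imposes a ceiling
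on the load of every voter, and this ceiling is too low for the method to run
one more round. The proof allows arbitrary tie-breaking and also gives the
stronger axiom Droop-PJR+.
\end{abstract}

\section{Introduction}

In an \emph{approval-based committee election}, each of $n$ voters names the
candidates she finds acceptable, and $k$ candidates have to be
chosen~\cite{LS}. One would like a group of like-minded voters to receive a
share of the seats that matches its share of the electorate. The axiom of
\emph{justified representation (JR)}~\cite{JR} and its strengthening
\emph{proportional justified representation (PJR)}~\cite{PJR} make this wish
precise. Under PJR, a group of at least $\ell\frac nk$ voters who agree on
$\ell$ candidates is entitled to $\ell$ representatives.

This paper is about a rule that \phrag proposed in the 1890s~\cite{Phr}. Each
winner places one unit of \emph{load} on the voters who approve it, and winners
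are added one at a time so as to minimize the largest load. The main theorem of
Brill, Freeman, Janson, and Lackner~\cite[Section~6.2]{BFJL} states that this
rule, called \seqP, satisfies PJR. Their proof shows more: it is enough for the
group to have more than $\ell\frac{n}{k+1}$ members.

\subsection{Results and Outline of the Paper}

We reprove the theorem in this stronger form. The idea is to fix a load level
$t$ that depends only on the group, and to let the rule run for $k+1$ rounds.
An underrepresented group offers, in every round, a way to keep all loads at
most $t$. Hence $k+1\le nt$, and this inequality is the theorem. We never need
to know which candidate the rule selects or how it divides the load.

Section~\ref{sec:related} compares the argument with earlier proofs.
Sections~\ref{sec:prelim} and~\ref{sec:method} fix the notation and define the
rule. Section~\ref{sec:rep} contains the axioms and the proof, which relies on
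no cited result.

\section{Related Work}\label{sec:related}

Consider a group $N^*$ that has fewer than $\ell$ representatives and agrees on
an unelected candidate. Let $s$ be the largest load after round $k$.

Brill et al.~\cite{BFJL} begin with two lemmas. The first, proved by induction,
gives a formula for the optimal loads in each round and shows that they are
monotone. The second says that sharing a candidate's load among only some of its
approvers is never better. They then deduce $s\le\ell/|N^*|$ from the choice
made in round $k$, and finish by bounding the loads inside and outside $N^*$
separately.

The shortest earlier proof we know is due to Janson~\cite[Section~7]{JansonT}
(see also~\cite[Section~16]{JansonP}). He calls the gap between a voter's load
and $s$ her \emph{free voting power}. In our notation, the argument has three
steps.
\begin{enumerate}
\item[(a)] The free voting power of $N^*$ is at most $1$, and so
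$|N^*|\,s\le\ell$.
\item[(b)] The other voters carry the remaining load, and so
$(n-|N^*|)\,s\ge k+1-\ell$.
\item[(c)] Eliminating $s$ gives $|N^*|\le\ell\frac{n}{k+1}$.
\end{enumerate}
When the rule is defined by minimizing the largest load, step~(a) takes more
than the optimality of the last round, because that round need not raise the
largest load at all. One has to go back to earlier rounds or use an explicit
description of the rule. In our proof, a one-inequality induction takes the
place of~(a), and applying it once more makes (b) and~(c) unnecessary. Neither
the unknown $s$ nor the complement of $N^*$ appears.

Peters and Skowron~\cite{PS} take a third route. They describe the rule in terms
of money, show that its committees are \emph{priceable}, and show that
priceability implies PJR. Casey and Elkind~\cite{CE} derive Droop-quota
guarantees from priceability. This route gives additional information, at the
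cost of an intermediate axiom. The money description has also been used to
extend the theorem to matroid constraints~\cite{MPS}.
Remark~\ref{rem:money} gives our argument in that language.

The ingredients of our proof are not new. The level $\ell/|N^*|$ and the bound
$\ell-1$ on the load of the group occur in~\cite{BFJL}. The sum in~\eqref{eq:room}
below is Janson's free voting power, measured at a different level. Loads are
bounded round by round in the work of Chandak, Goel, and Peters~\cite{CGP} on
sequential decisions. To our recollection, Aziz, Lee, and Talmon~\cite{ALT} also
test the greedy choice against a fixed level, in a budgeting model with the Hare
quota. Finally, it is standard for Droop-quota rules that a total budget below
$k+1$ pays for at most $k$ candidates (see, e.g.,~\cite{CE}). Our contribution
is to combine the fixed level with an extra round, so that nothing else is
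needed. We are not aware of an earlier proof of the theorem along these lines.

\section{Preliminaries}\label{sec:prelim}

Let $N=\{1,\dots,n\}$ be the set of \emph{voters} and $C$ a finite set of
\emph{candidates}. Voter $i$ approves the candidates in $A_i\subseteq C$. As
in~\cite{BFJL}, every candidate is approved by at least one voter. A
\emph{committee} is a set $S\subseteq C$ of a prescribed size $k\le|C|$.

A \emph{group} is a nonempty set $N^*\subseteq N$. Its \emph{common candidates}
are the elements of $\bigcap_{i\in N^*}A_i$, and its \emph{representatives} in
$S$ are the elements of $S\cap\bigcup_{i\in N^*}A_i$.

\section{\phrag's Sequential Method}\label{sec:method}

We use the definition from~\cite[Section~4.2]{BFJL}. Each voter $i$ has a
\emph{load} $\bar x_i$, which is initially~$0$. A \emph{move} elects a candidate
who has not yet been elected, and increases the loads of that candidate's
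approvers by nonnegative amounts that sum to $1$. All other loads stay the same.

\medskip
\noindent\textbf{\seqP:} In each round, make a move after which
$\max_{i\in N}\bar x_i$ is as small as possible, breaking ties arbitrarily. The
committee consists of the candidates elected in the first $k$ rounds.
\medskip

The rounds do not depend on $k$, and another round can be played whenever an
unelected candidate remains.\footnote{A best move exists because the moves for
each candidate form a compact simplex, on which the largest load is continuous.}
After $j$ rounds, the loads sum to $j$.

\section{\phrag's Sequential Method and Representation}\label{sec:rep}

We first state the axioms and then prove the theorem.

\subsection{Representation Axioms}

Besides PJR~\cite{PJR}, we consider two strengthenings, named as in~\cite{CE}.
The first is the property actually established in~\cite{BFJL}. The second is the
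Droop-quota form of the axiom PJR+ of Brill and Peters~\cite{BP}.

\begin{definition}
A committee $S$ provides one of the following properties if, for every integer
$\ell\ge1$, every group $N^*$ meeting the corresponding condition has at least
$\ell$ representatives in $S$.
\begin{itemize}
\item \emph{PJR:} $|N^*|\ge\ell\frac nk$, and $N^*$ has at least $\ell$ common
candidates.
\item \emph{Droop-PJR:} $|N^*|>\ell\frac n{k+1}$, and $N^*$ has at least $\ell$
common candidates.
\item \emph{Droop-PJR+:} $|N^*|>\ell\frac n{k+1}$, and $N^*$ has a common
candidate outside $S$.
\end{itemize}
A rule \emph{satisfies} a property if all committees it can select provide that
property.
\end{definition}

Droop-PJR+ implies Droop-PJR: given $\ell$ common candidates, either one of them
lies outside $S$, or all of them are representatives. Droop-PJR implies PJR
because $\frac nk>\frac n{k+1}$. JR is the case $\ell=1$ of PJR.

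\subsection{Results for \seqP}

\begin{theorem}\label{thm:main}
\seqP satisfies Droop-PJR+, and hence Droop-PJR, PJR, and JR.
\end{theorem}

\begin{proof}
Let $S$ be selected by \seqP, and let $N^*$ be a group with a common candidate
$c\notin S$ and at most $\ell-1$ representatives. We have to show that
$|N^*|\le\ell\frac n{k+1}$. Since $c$ is unelected, we can continue the run for
one more round. We claim that during these $k+1$ rounds no voter's load exceeds
$t=\ell/|N^*|$.

This is true initially. Suppose that it is true at the start of one of the
rounds. Only members of $S$ have been elected so far, so $c$ is available and
all load on $N^*$ comes from its representatives. Therefore
\begin{equation}\label{eq:room}
\sum_{i\in N^*}(t-\bar x_i)\;\ge\;\ell-(\ell-1)\;=\;1 .
\end{equation}
Electing $c$ and dividing its unit of load among $N^*$ in proportion to the gaps
$t-\bar x_i\ge0$ is thus a move that keeps all loads at most $t$. The rule
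minimizes the largest load, so its own move does the same. The claim follows by
induction.

After round $k+1$ the loads sum to $k+1$. Hence $k+1\le nt=n\ell/|N^*|$, as
required.
\end{proof}

\begin{remark}\label{rem:money}
Some authors define the rule with money~\cite{PS}. Voters earn one dollar per
unit of time. Whenever the approvers of an unelected candidate hold one dollar
between them, they spend it on that candidate, and the first $k$ purchases
form~$S$. With this definition even the induction disappears. Let
$|N^*|>\ell\frac n{k+1}$, let $c\notin S$ be a common candidate of $N^*$, and
run the process up to and including time $t=\ell/|N^*|$, with no limit on the
number of purchases.
\begin{quote}
Only $nt<k+1$ dollars have been earned, so only members of $S$ have been bought.
The group has earned $\ell$ dollars and, since $c$ has not been bought, holds
less than one. It has therefore spent more than $\ell-1$ dollars on its
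representatives, so there are at least $\ell$ of them.
\end{quote}
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:main} is unchanged if a move may also redistribute
the load of each earlier winner among that winner's approvers. The load on $N^*$
still comes from its representatives, and the move we exhibit is still allowed.
This variant is the unit-cost case of the rule in~\cite{ALT}, and it is the load
formulation of the maximin support method~\cite{MMS} (see~\cite{BFLMP}), which
was already known to satisfy PJR.
\end{remark}

The threshold $\ell\frac n{k+1}$ is known to be optimal~\cite{JansonT}. The
following example shows how it is attained in our proof.

\begin{example}
Let $1\le\ell\le k$ and $n=k+1$. A group $N^*$ of $\ell$ voters approves exactly
$a_1,\dots,a_\ell$, and each of the other $k+1-\ell$ voters approves only a
candidate of her own. The rule first elects $\ell-1$ of the group's candidates,
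say $a_1,\dots,a_{\ell-1}$. From then on, the best move for each remaining
candidate results in a largest load of $1$. Ties can thus be broken so that
$a_\ell$ is left out, and then $N^*$ has $\ell\frac n{k+1}$ members but only
$\ell-1$ representatives. The extra round elects $a_\ell$ and leaves every voter
with load exactly $t=1$.
\end{example}

\section{Conclusion}

The proportionality of \seqP rests on one feature of the rule: it respects a
ceiling on the loads whenever some move does. An underrepresented group supplies
such a move in each of the first $k+1$ rounds, which explains both the guarantee
and the denominator of the Droop quota. It would be interesting to know whether
the same device shortens the proofs for versions of the rule with feasibility
constraints~\cite{MPS} or ranked ballots~\cite{MK}.

\begin{thebibliography}{99}

\bibitem{JR}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
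Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48(2):461--485, 2017.

\bibitem{ALT}
H.~Aziz, B.~E. Lee, and N.~Talmon.
Proportionally representative participatory budgeting: Axioms and algorithms.
In \emph{Proceedings of AAMAS}, pages 23--31, 2018. arXiv:1711.08226.

\bibitem{BFLMP}
M.~Brill, S.~Forster, M.~Lackner, J.~Maly, and J.~Peters.
Proportionality in approval-based participatory budgeting.
arXiv:2302.03672, 2023.

\bibitem{BFJL}
M.~Brill, R.~Freeman, S.~Janson, and M.~Lackner.
Phragm\'en's voting methods and justified representation.
\emph{Mathematical Programming}, 203:47--76, 2024. arXiv:2102.12305.

\bibitem{BP}
M.~Brill and J.~Peters.
Robust and verifiable proportionality axioms for multiwinner voting.
In \emph{Proceedings of ACM EC}, 2023.

\bibitem{CE}
M.~M. Casey and E.~Elkind.
Justified representation: From Hare to Droop.
arXiv:2508.00811, 2025.

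\bibitem{CGP}
N.~Chandak, S.~Goel, and D.~Peters.
Proportional aggregation of preferences for sequential decision making.
arXiv:2306.14858, 2023.

\bibitem{JansonP}
S.~Janson.
Phragm\'en's and Thiele's election methods.
arXiv:1611.08826, 2016.

\bibitem{JansonT}
S.~Janson.
Thresholds quantifying proportionality criteria for election methods.
arXiv:1810.06377, 2018.

\bibitem{LS}
M.~Lackner and P.~Skowron.
\emph{Multi-Winner Voting with Approval Preferences}.
Springer, 2023.

\bibitem{MPS}
T.~Masa\v{r}\'ik, G.~Pierczy\'nski, and P.~Skowron.
A generalised theory of proportionality in collective decision making.
arXiv:2307.06077, 2023.

\bibitem{MK}
E.~Micha and F.~E. Kizilkaya.
Proportional representation for almost-solid coalitions and the proportional
veto core for rankings.
arXiv:2611.25677, 2026.

\bibitem{PS}
D.~Peters and P.~Skowron.
Proportionality and the limits of welfarism.
In \emph{Proceedings of ACM EC}, pages 793--794, 2020. arXiv:1911.11747.

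\bibitem{Phr}
E.~Phragm\'en.
Till fr{\aa}gan om en proportionell valmetod.
\emph{Statsvetenskaplig Tidskrift}, 2(2):297--305, 1899.

\bibitem{PJR}
L.~S\'anchez-Fern\'andez, E.~Elkind, M.~Lackner, N.~Fern\'andez, J.~A. Fisteus,
P.~Basanta~Val, and P.~Skowron.
Proportional justified representation.
In \emph{Proceedings of AAAI}, pages 670--676, 2017.

\bibitem{MMS}
L.~S\'anchez-Fern\'andez, N.~Fern\'andez, J.~A. Fisteus, and M.~Brill.
The maximin support method: An extension of the D'Hondt method to
approval-based multiwinner elections.
\emph{Mathematical Programming}, 2022. doi:10.1007/s10107-022-01805-8.

\end{thebibliography}

\end{document}
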